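\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gb}{\overline{\mathfrak{g}}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ex}{\mathrm{e}}
\begin{document}

\begin{center}
{\large\bf Residual Symmetries of Homogeneous EM Backgrounds\\ in Any Dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\medskip

An external EM field is called homogeneous if the Poincar\'e generators which survive in its presence still span all space-time directions. Constant fields are the simplest instance. We classify the homogeneous backgrounds, with or without sources, in every dimension $D\geq 3$, and we compute their residual symmetry algebras. They form three explicit families, two defined on the whole Minkowski space and one on a half-space bounded by a null hyperplane. The source-free backgrounds are singled out. From $D=6$ on they include colliding circularly polarized waves and quadrupole fields. We also prove that the residual symmetry algebra of any non-vanishing background has dimension at most $(D^2-3D+10)/2$, and we list all the backgrounds which reach this value.

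\section{Introduction}

A QFT in a constant EM background keeps a deformed translation generator for each space-time direction. The commutators of these generators acquire a central term, and the resulting algebra replaces the Poincar\'e algebra as the kinematical symmetry of the theory. It is natural to ask which other backgrounds leave all space-time points equivalent, and which algebras they produce.

Constant fields in $D=4$ were analyzed in \cite{BCR,Sch} (see \cite{GGP} for a review), and a two-dimensional model in \cite{Kar}. Carrion, Rojas and Toppan \cite{CRT} gave a model-independent definition of the ``residual symmetry'' of a background. They computed it for constant fields in $D=3$ and $D=4$, where it has five and seven generators respectively, and for some linear and quadratic fields in $D=2$ and $D=3$. In four dimensions, non-constant invariant fields have been studied one subgroup at a time, see \cite{CS,BHPW}, and \cite{Par} with the references therein. Their use in particle dynamics is discussed in \cite{HI}. This approach rests on tables of subgroups of the four-dimensional Poincar\'e or conformal group. To our knowledge no classification valid for arbitrary $D$ has been given.

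In this work we give such a classification for all homogeneous backgrounds. No field equation, boundedness condition or ansatz is assumed.

More precisely, we prove that in any dimension $D\geq3$ a homogeneous background belongs to one of three families, given in formulas (\ref{FI}) and (\ref{FII}). For each family we find all the unbroken generators and their commutators, formulas (\ref{algI}) and (\ref{algII}). The algebras of \cite{CRT} for constant fields are the cases $\psi=0$, $D=3,4$ of the first family.

We then draw two consequences. The first is the complete list of homogeneous solutions of the source-free Maxwell equations. The second is a sharp bound on the dimension of the residual symmetry algebra of an arbitrary non-vanishing background, together with all the cases of equality. We do not claim any individual four-dimensional field as new. The new content is the completeness of these lists, and the determination of the algebras, for every $D$.

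Some of the geometry we use has a history of its own. Simply transitive groups of Lorentzian motions were described by Grunewald and Margulis \cite{GM}. The fact that an open orbit is either the whole space or a half-space follows from Duncan and Ihrig \cite{DI}. We derive what we need of these results, because we require a normal form adapted to the full symmetry algebra. The coexistence of regular and singular families has an analogue in the homogeneous gravitational plane waves of \cite{BO}.

The paper is organized as follows. Section {\bf 2} recalls the construction of the residual generators. The three families are presented in section {\bf 3}, and in section {\bf 4} we prove that there are no others. Their residual symmetry algebras are computed in section {\bf 5}. Section {\bf 6} deals with source-free backgrounds and section {\bf 7} with the largest algebras. Some remarks are collected in the Conclusions.

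\section{Residual generators and homogeneous backgrounds.}

Let $V$ be the Minkowski space of dimension $D\geq3$, with metric $\eta$ of signature $+-\ldots-$. A Poincar\'e generator is regarded as a Killing vector field. In particular, a matrix $M\in so(V)$ is identified with the field $(Mx)^\mu\partial_\mu$. Brackets denote commutators of differential operators, and factors of $i$ are dropped so that all Lie algebras are real. Two-forms at a point are identified with elements of $so(V)$ through $\eta$. Poincar\'e transformations are allowed to include reflections.

As in \cite{CRT}, the background enters the action through $\nabla_\mu=\partial_\mu-ieA_\mu$, and a generator $\xi$ survives if the Lie derivative $\Lie_\xi A$ can be undone by a gauge transformation. We work near a point $o$, where this is equivalent to
\begin{equation}
\Lie_\xi F=0,\qquad F=dA .
\end{equation}
A background is thus a smooth closed two-form $F$. We denote by $\g$ the algebra of surviving Killing fields, and by $\h$ the subalgebra of those which vanish at $o$.

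For $\xi\in\g$ define $\mu_\xi$ by $d\mu_\xi=i_\xi F$ and $\mu_\xi(o)=0$. Then $\Lie_\xi A=d(A(\xi)+\mu_\xi)$, so the deformed generator acts on a charged scalar as
\begin{equation}
\hat\xi=\xi^\mu\nabla_\mu-ie\mu_\xi .
\end{equation}
For other spins the usual spin term is added. Let $F_o$ be the value of $F$ at $o$, and let $Z=ie$ be the global $U(1)$ generator. From $[\nabla_\mu,\nabla_\nu]=-ieF_{\mu\nu}$ we obtain $[\hat\xi,\hat\zeta]=[\xi,\zeta]^\mu\nabla_\mu+ieF(\xi,\zeta)$. Moreover $\mu_{[\xi,\zeta]}=F_o(\xi,\zeta)-F(\xi,\zeta)$. This gives the familiar central extension
\begin{equation}\label{ext}
[\hat\xi,\hat\zeta]=\widehat{[\xi,\zeta]}+F_o(\xi,\zeta)\,Z .
\end{equation}
The residual symmetry algebra is spanned by $Z$ and the $\hat\xi$. Its dimension is $\dim\g+1$.

We call $F$ {\em homogeneous} if the values at $o$ of the fields in $\g$ span $V$. In this case the residual symmetry algebra has dimension $D+1+\dim\h$.

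We shall use light-cone coordinates $x=(u,v,z)$, with $z\in\R^n$, $n=D-2$ and $\eta=2\,du\,dv-dz\cdot dz$. For $c\in\R^n$ we set
\begin{equation}
T(c)=c\cdot\partial_z,\quad N(c)=u\,c\cdot\partial_z+(c\cdot z)\partial_v,\quad
K=\partial_v,\quad \Lambda=u\partial_u-v\partial_v .
\end{equation}
The $N(c)$ are the null rotations. If $J\in so(n)$ is a transverse rotation, the non-vanishing brackets, apart from those of $so(n)$ itself, are
\begin{equation}\label{br}
\begin{gathered}
{}[\partial_u,N(c)]=T(c),\qquad [T(c),N(c')]=(c\cdot c')K,\\
[\Lambda,\partial_u]=-\partial_u,\qquad [\Lambda,N(c)]=N(c),\qquad [\Lambda,K]=K,\\
[T(c),J]=T(Jc),\qquad [N(c),J]=N(Jc).
\end{gathered}
\end{equation}

\section{The homogeneous backgrounds in $D$ dimensions.}

Each family is built from three ingredients: a $D$-dimensional algebra $\fs$ of Killing fields, a coframe invariant under $\fs$, and a linear map $\psi$ from $\fs$ onto an abelian algebra $\ft$ of Lorentz generators. The surviving generators include the ``screw motions'' $\xi+\psi(\xi)$, $\xi\in\fs$.

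\medskip\noindent{\em i}) The family I.

Here $\fs$ consists of the translations $\partial_q=q^\mu\partial_\mu$, the coframe is $dx^\mu$, and $o=0$. Let $\psi:V\to so(V)$ be a linear map whose values commute, are diagonalizable over $\mathbb{C}$, and satisfy
\begin{equation}\label{psiI}
\psi(\psi(q)q')=0\qquad\mbox{for all }q,q'\in V .
\end{equation}
Put $\ft=\psi(V)$ and $\Psi(x)=\psi(x)$. Choose a constant two-form $G$ commuting with $\ft$ and a vector $\alpha\in\ft V$. The background is
\begin{equation}\label{FI}
F=G+d\cA,\qquad \cA=\eta(\ex^{\Psi}\alpha,dx).
\end{equation}
The space $\ft V$ splits into orthogonal planes on which $\ft$ acts by rotations or, on at most one of them, by boosts. In suitable coordinates we therefore have
\begin{equation}\label{waves}
\cA=\sum_j\alpha_j\big[\cos(k_j\cdot x)\,dz_{2j-1}+\sin(k_j\cdot x)\,dz_{2j}\big]
+\alpha_+\ex^{\kappa\cdot x}du+\alpha_-\ex^{-\kappa\cdot x}dv ,
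\end{equation}
where the non-zero vectors $k_j$ and $\kappa$ are orthogonal to all these planes. The last two terms occur only if $\ft V$ contains a boost plane.

\medskip\noindent{\em ii}) The families II$_0$ and II$_1$.

They are labelled by $\eps=0,1$ and depend on a vector $a\in\R^n$ and an $n\times n$ matrix $C$ with
\begin{equation}
C^2=\eps\,C .
\end{equation}
For $\eps=0$ we ask $(a,C)\neq(0,0)$, since the excluded case belongs to the family I. For $\eps=1$ we ask $Ca=a$. The remaining definitions are
\begin{center}
\begin{tabular}{c|c|c|c|c|c}
 & domain & $o$ & $s$ & $\gamma(u)$ & $X$\\ \hline
$\eps=0$ & $V$ & $(0,0,0)$ & $u$ & $\frac12u^2a$ & $\partial_u+N(a)$\\
$\eps=1$ & $u>0$ & $(1,0,0)$ & $\log u$ & $-a\log u$ & $\Lambda-T(a)+\frac12|a|^2K$
\end{tabular}
\end{center}
Set $y=z-\gamma(u)$ and $w=\gamma'(u)+u^{-\eps}Cy$. The coframe consists of $ds$ and
\begin{equation}\label{coframe}
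\theta=dz-w\,du=dy-Cy\,ds,\qquad
\theta_v=u^\eps\big(dv-w\cdot dz+\tfrac12|w|^2du\big).
\end{equation}
It satisfies $\eta=2\,ds\,\theta_v-\theta\cdot\theta$. Since $u^\eps dw=C\theta+a\,ds$, its structure equations are
\begin{equation}\label{MC}
d\theta=ds\wedge C\theta,\qquad
d\theta_v=\eps\,ds\wedge\theta_v+\sigma-ds\wedge a\cdot\theta,\qquad
\sigma\equiv C_{ij}\,\theta_i\wedge\theta_j .
\end{equation}
The algebra $\fs$ is spanned by $X$, $K$ and
\begin{equation}
Y_c=T(c-\eps Cc)+N(Cc)-\eps(a\cdot c)K ,\qquad c\in\R^n .
\end{equation}
At $o$ these fields form the basis dual to the coframe. One has $Xs=1$, $Xy=0$, $Y_cs=0$ and $Y_cy=\ex^{sC}c$. Hence $\fs$ preserves $ds$ and $\theta$. It preserves $\theta_v$ as well, because it preserves $\eta$.

Next we choose $\psi_0\in so(n)$ and a linear map $\psi:\R^n\to so(n)$. We require the span $\ft$ of $\psi_0$ and of the $\psi(c)$ to be abelian, and
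\begin{equation}\label{psiII}
JC=CJ,\qquad Ja=0,\qquad \psi(Jc)=\psi(Cc)=0\qquad (J\in\ft,\ c\in\R^n).
\end{equation}
We put $\psi(X)=\psi_0$, $\psi(Y_c)=\psi(c)$, $\psi(K)=0$ and $\Psi=s\psi_0+\psi(y)$. The background is
\begin{equation}\label{FII}
\begin{gathered}
F=G+d\cA,\qquad \cA=(\ex^{\Psi}\alpha)\cdot\theta,\\
G=(E\,ds+b\cdot\theta)\wedge\theta_v+ds\wedge p\cdot\theta+\tfrac12B_{ij}\,\theta_i\wedge\theta_j .
\end{gathered}
\end{equation}
Here $\alpha\in\ft\R^n$, $E$ is a number, the vectors $b,p$ are annihilated by $\ft$, and $B\in so(n)$ commutes with $\ft$. With $Q\equiv(B-E)C$, one of the following two conditions must hold:
\begin{align}
&b=0,\qquad Q=Q^T;\label{c1}\\
&\eps=0,\qquad b\neq0,\qquad C=r\,b^T,\qquad r\cdot b=0,\qquad (B-E)r+a\in\R\, b,\label{c2}
\end{align}
where in (\ref{c2}) $r$ is a vector, possibly zero.

These conditions are equivalent to $dG=0$. Indeed, (\ref{MC}) gives
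\[
dG=ds\wedge\big((C^T+\eps)b\big)\cdot\theta\wedge\theta_v-b\cdot\theta\wedge\sigma
+(Q+a\,b^T)_{ij}\,ds\wedge\theta_i\wedge\theta_j ,
\]
and the three terms must vanish separately. For $b=0$ this is (\ref{c1}). For $b\neq0$ the first term forces $\eps=0$, since $-1$ is not an eigenvalue of $C$, and then $C^Tb=0$. As $C^2=0$, the images of $C$ and $C^T$ are orthogonal, so $\sigma$ has twice the rank of $C$. The second term then says that either $C=0$, or $C$ has rank one and $b$ lies in the sum of these two images. Together with $C^Tb=0$ this gives $C=rb^T$ with $r\cdot b=0$. The third term gives the last condition in (\ref{c2}).

\medskip
We now check that all these backgrounds are homogeneous. By (\ref{psiI}) and (\ref{psiII}), in every family
\begin{equation}\label{Psi}
\xi\Psi=\psi(\xi)\quad(\xi\in\fs),\qquad J\Psi=0\quad(J\in\ft),\qquad\Psi(o)=0 .
\end{equation}
Furthermore $\Lie_Jdx=J\,dx$ in the family I, while in the families II we have $\Lie_J\theta=J\theta$ and $\Lie_Jds=\Lie_J\theta_v=0$. Thus $G$ is invariant under both $\fs$ and $\ft$. In $\Lie_{\xi+\psi(\xi)}\cA$ the derivative of $\ex^\Psi$ cancels the rotation of the coframe. Therefore $\xi+\psi(\xi)\in\g$.

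These fields span the tangent space at every point of the domain. In the family I this amounts to the injectivity of $q\mapsto q+\psi(q)x$, and in the families II to that of $c\mapsto \ex^{sC}c+\psi(c)y$. In both cases, applying $\psi$ to the image of a vector in the kernel shows that $\psi$ annihilates that vector, which must then be zero.

The main result of this paper is the converse statement.

\medskip\noindent
{\em For every $D\geq3$, a homogeneous EM background coincides near $o$, up to a Poincar\'e transformation, with a member of the family I, II$_0$ or II$_1$.}

\medskip
In particular, if $F$ is defined on all of $V$ and its Poincar\'e symmetries act transitively there, it belongs to the family I or II$_0$.

\section{The completeness of the classification.}

Let $F$ be homogeneous. In steps {\em i})--{\em iv}) we show that $\g$ contains the screw motions of one of the three families. In step {\em v}) we determine $F$.

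\medskip\noindent{\em i}) The algebraic hull.

Following a standard method for affine actions \cite{Aus}, we write the Poincar\'e generators as matrices of size $D+1$ and pass to the smallest algebraic Lie algebra $\gb$ containing $\g$. We need the following classical facts \cite{Bor,Mos}.
\begin{itemize}
\item[(H1)] $[\gb,\gb]=[\g,\g]$.
\item[(H2)] $\gb=\fl\ltimes\fn$, where $\fn$ is an ideal of nilpotent matrices and $\fl$ is algebraic and completely reducible. One has $\fl=[\fl,\fl]\oplus\fz$, and the centre $\fz$ is diagonalizable over $\mathbb{C}$.
\item[(H3)] An algebraic Lie algebra contains the three commuting parts of each of its elements: the nilpotent one, the one with real eigenvalues and the one with imaginary eigenvalues. A Lie algebra of nilpotent matrices is algebraic, and so is a Lie algebra generated by algebraic ones.
\end{itemize}
By complete reducibility $V\subset\R^{D+1}$ has an $\fl$-invariant complement. This means that $\fl$ fixes a point of space-time, which we take as the origin, so that $\fl\subset so(V)$.

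By (H1), $\g+\fz$ is a subalgebra containing $\fl$. It is the sum of $\fl$ and of its own intersection with $\fn$, so it is algebraic by (H3) and equals $\gb$. Consequently there is a linear map $\psi:\fn\to\fz$ such that
\begin{equation}\label{graph}
\xi+\psi(\xi)\in\g\quad(\xi\in\fn),\qquad \psi([\gb,\fn])=0 .
\end{equation}
The second condition can be imposed because $[\gb,\fn]\subset\g$.

The connected group generated by $\gb$ normalizes $\g$. Replacing $F$ by a Poincar\'e transform, we can therefore move $o$ along its orbit under this group without changing $\g$. Since this orbit is open, a polynomial annihilated by $\gb$ is constant.

\medskip\noindent{\em ii}) An invariant null direction.

If $\fn$ is the algebra $V$ of all translations, (\ref{graph}) gives the screw motions of the family I. Condition (\ref{psiI}) holds because $\partial_{Mq}\in[\gb,\fn]$ for $M\in\fl$. Let us assume from now on that $\fn\neq V$. We claim that the Lorentz parts of $\gb$ preserve a null line.

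Suppose first that $\fn$ consists of translations. If it were a non-degenerate subspace of $V$, the square of the component of $x$ orthogonal to it would be a non-constant invariant. So $\fn$ is degenerate, and its radical is the required line. Suppose next that $\fn$ has non-zero Lorentz parts. Their common kernel is degenerate, since otherwise Engel's theorem would produce a further kernel vector in its orthogonal complement. Again the radical is an invariant null line.

We choose this line along $\partial_v$. By complete reducibility $\fl$ preserves a second null line, which we choose along $\partial_u$. Setting $\fl_0=\fl\cap so(n)$ and using (H3), we find
\[
\fl=\fl_0\quad\mbox{or}\quad\fl=\R\Lambda\oplus\fl_0,\qquad\qquad
\fn\subset\mathrm{span}\{\partial_u,T(c),N(c),K\}.
\]
We shall use twice an elementary remark. {\em If $S\subset\R^n$ is $\fl_0$-invariant and $\fl_0z+S=\R^n$ for some $z$, then $S=\R^n$.} Indeed, $\fl_0z+S$ is orthogonal to the component of $z$ in $S^\perp$. This component must vanish, and then $\fl_0z\subset S$.

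\medskip\noindent{\em iii}) The case in which $\fn$ moves the coordinate $u$.

Let $\xi_0\in\fn$ satisfy $\xi_0u=1$, and let $\fn_0\subset\fn$ be the subalgebra annihilating $u$. In this case $\fn$ has non-zero Lorentz parts, because a degenerate space of translations with radical $\partial_v$ does not move $u$.

The open orbit meets the hyperplane $u=0$. The generators tangent to it are those of $\fl\oplus\fn_0$, and there $N(c)$ does not move $z$. By the remark, every $T(c')$ occurs as the $T$-part of an element
\[
\zeta=T(c')+N(c)+\beta K\in\fn_0 .
\]
By (\ref{br}), $[\xi_0,\zeta]=T(c)$ modulo $K$, and $[[\xi_0,\zeta],\zeta]=|c|^2K$. If $c=0$ for all $\zeta\in\fn_0$, the null rotation $N(a')$ contained in $\xi_0$ is non-zero, and the choice $c'=a'$ gives $[\xi_0,\zeta]=-|a'|^2K$. In either case
\begin{equation}\label{derived}
K\in[\fn,\fn],\qquad T(c)\in[\fn,\fn]\quad\mbox{whenever }T(c')+N(c)+\beta K\in\fn_0 .
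\end{equation}
In particular $\fn$ spans the tangent space at the origin.

Let $\overline W=\{c:N(c)\in\fn\}$, and let $\fs$ consist of the elements of $\fn$ whose null rotation $N(c)$ has $c\perp\overline W$. Then $\fn=\fs\oplus N(\overline W)$, and $\fs$ is an $\fl$-invariant subalgebra containing $[\fn,\fn]$. Evaluation at the origin is a bijection from $\fs$ to $V$. Hence $\fs$ is spanned by $K$, $\partial_u+N(a)$ and the $T(c)+N(Cc)$, for some $a$ and $C$.

By (\ref{derived}), $T(c)\in\fs$ when $c$ lies in the image of $C$ or in $\overline W$. Therefore $C^2=0$ and $C\overline W=0$. By (\ref{graph}), $\psi$ vanishes on these $T(c)$ and on $K$. Since $1+uC$ is invertible, $\fs$ spans the tangent space everywhere, and we can move $o$ to the origin.

If $a=0$ and $C=0$, then $\fs=V$ and we are in the family I, as in step {\em ii}). Otherwise $\Lambda\notin\fl$, because $\fs$ is not invariant under $\Lambda$ by (\ref{br}). The $\fl$-invariance of $\fs$ and (\ref{graph}) then give (\ref{psiII}) for all $J\in\fl_0$. These are the screw motions of the family II$_0$.

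\medskip\noindent{\em iv}) The case in which $\fn$ annihilates $u$.

Since $u$ cannot be an invariant, $\Lambda\in\fl$. All of $\gb$ is tangent to $u=0$, so $o$ does not lie on this hyperplane. Decomposing $\fn$ into eigenspaces of $\Lambda$ we get
\[
\fn=T(S_0)\oplus\fn_1,\qquad \fn_1\subset N(\R^n)\oplus\R K .
\]
Let $N(S_1)$ be the projection of $\fn_1$ on the first summand. The generators tangent at $o$ to $u=\mathrm{const}$ are those of $\fl_0\oplus\fn$, so the remark gives $S_0+S_1=\R^n$.

Suppose that $K\notin\fn$. Then $S_0\perp S_1$ by (\ref{br}). Moreover $\fn_1$ consists of the fields $N(c)+(\tau\cdot c)K$, $c\in S_1$, for some $\tau\in S_1$ annihilated by $\fl_0$. If $\pi$ is the orthogonal projection on $S_1$, the polynomial $2uv-|\pi z+\tau|^2$ is annihilated by $\gb$, which is impossible. Hence $K\in\fn$, and
\[
\fn_1=N(S_1)\oplus\R K=[\Lambda,\fn]\subset\g .
\]
It follows that $\gb$ spans the tangent space wherever $u\neq0$. Reversing the signs of $u$ and $v$ if necessary, we can take $o=(1,0,0)$.

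The algebra $\g$ is $\fl$-invariant and contains $[\fl,\fl]$. It is therefore the sum of $[\fl,\fl]$, of $\fn_1$ and of $\g'=\g\cap(\fz\oplus T(S_0))$. By homogeneity, evaluation at $o$ modulo $S_1\oplus\R\partial_v$ maps $\g'$ onto $\R\partial_u\oplus\R^n/S_1$. This map is $\fl_0$-equivariant, so it has an equivariant linear section. The section provides elements of $\g$ of the form
\[
\Lambda-T(a)+\psi_0,\qquad T(c)+\psi(c)\quad(c\in S').
\]
Here $a\in S_1$ is annihilated by $\fl_0$, and $S'$ is an $\fl_0$-invariant complement of $S_1$. The rotations $\psi_0$ and $\psi(c)$ lie in $\fz\cap so(n)$, and $\psi(Jc)=0$ for $J\in\fl_0$. In this step $\psi$ denotes the map just obtained, in place of (\ref{graph}).

Let $C$ be the projection on $S_1$ along $S'$, and extend $\psi$ by zero on $S_1$. Then (\ref{psiII}) holds for all $J\in\fl_0$. Adding elements of $\fn_1$ we obtain the screw motions of the family II$_1$.

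\medskip\noindent{\em v}) The field strength.

Let $\mathcal E$ be the space of complex two-forms with constant components in the coframe. The algebra $\ft$ acts diagonalizably on $\mathcal E$. If $\omega\in\mathcal E$ has weight $\chi$, i.e. $\Lie_J\omega=\chi(J)\omega$ for $J\in\ft$, then by (\ref{Psi}) the form $\ex^{-\chi(\Psi)}\omega$ is invariant under all the $\xi+\psi(\xi)$.

A form invariant under these fields is determined near $o$ by its value at $o$. Sums of the forms just constructed take every possible value there. Hence
\[
F=\sum_\chi F_\chi,\qquad F_\chi=\ex^{-\chi(\Psi)}\omega_\chi .
\]
Each $F_\chi$ has weight $\chi$, and $d$ commutes with $\Lie_J$, so each $F_\chi$ is closed. The term with $\chi=0$ is a real, closed, $\ft$-invariant element of $\mathcal E$. By the computation of $dG$ in section {\bf 3}, it is precisely one of the forms $G$ listed there.

For $\chi\neq0$ we use the homotopy argument familiar from Lie algebra cohomology with twisted coefficients (cf. \cite{Dix}). The one-form $d\chi(\Psi)$ is non-zero, has constant components and has weight zero. So there is a real vector field $R$, with constant components in the dual frame and commuting with $\ft$, for which the constant $\lambda=R\,\chi(\Psi)$ is non-zero.

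The derivative $\Lie_R$ preserves the finite-dimensional space of closed forms $\ex^{-\chi(\Psi)}\omega$ with $\omega\in\mathcal E$ of weight $\chi$. It acts there by $\omega\mapsto(\Lie_R-\lambda)\omega$. In the family I, $\Lie_R$ vanishes on $\mathcal E$. In the families II, $\lambda$ is imaginary, while $\Lie_R$ has real eigenvalues on $\mathcal E$; by (\ref{MC}) it is triangular in a real basis which makes $C$ triangular. In both cases $\Lie_R$ is invertible on our space of closed forms. Thus, for some $F'$ in this space,
\[
F_\chi=\Lie_RF'=d\,i_RF' .
\]
The one-form $i_RF'$ is $\ex^{-\chi(\Psi)}$ times a one-form of weight $\chi$ with constant components. It therefore equals $\eta(\ex^\Psi\alpha_\chi,dx)$, respectively $(\ex^\Psi\alpha_\chi)\cdot\theta$, for an eigenvector $\alpha_\chi$ of $\ft$ of non-zero weight. Summing over $\chi$ and taking the real part we arrive at (\ref{FI}) or (\ref{FII}). This completes the proof.

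\section{The residual symmetry of a homogeneous background.}

The algebra $\g$ is the sum of the screw motions and of $\h$, so it remains to find $\h$. We write $\alpha=\sum\alpha_\chi$ for the decomposition of $\alpha$ into non-zero eigenvectors of $\ft$ with distinct weights. In the commutators below hats are omitted.

\medskip\noindent{\em i}) The family I.

Define the real or imaginary vectors $k_\chi$ by $\Psi\alpha_\chi=(k_\chi\cdot x)\alpha_\chi$. They are distinct and non-zero, and
\[
F=G+\sum_\chi\ex^{k_\chi\cdot x}\,k_\chi\wedge\alpha_\chi .
\]
The forms $k_\chi\wedge\alpha_\chi$ do not vanish, because their two factors have different weights. Distinct exponentials are linearly independent over the polynomials, so
\begin{equation}\label{hI}
\h=\{M\in so(V):\ M\mbox{ annihilates }G,\mbox{ all }k_\chi\mbox{ and all }k_\chi\wedge\alpha_\chi\}.
\end{equation}
With $P_q=\partial_q+\psi(q)$ and $M\in\h$, formula (\ref{ext}) gives
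\begin{equation}\label{algI}
\begin{aligned}
{}[P_q,P_{q'}]&=P_{\psi(q')q-\psi(q)q'}+F_o(q,q')\,Z,\\
[P_q,M]&=P_{Mq}+\big([\psi(q),M]-\psi(Mq)\big),
\end{aligned}
\end{equation}
together with the undeformed brackets of $\h$. The term in parentheses belongs to $\h$.

For $\psi=0$ the field is constant and $\h$ is its centralizer in $so(V)$. For a non-zero field this has dimension one in $D=3$ and two in $D=4$, which reproduces the algebras of \cite{CRT}.

\medskip\noindent{\em ii}) The families II$_0$ and II$_1$.

Here $\ex^\Psi\alpha_\chi=\ex^{i(\omega_\chi s+k_\chi\cdot y)}\alpha_\chi$, with $\omega_\chi$ and $k_\chi$ real and not both zero. By (\ref{psiII}), $k_\chi$ is annihilated by $\ft$ and by $C^T$. In particular $k_\chi\cdot\alpha_\chi=0$.

Let $\h_0$ consist of the $J\in so(n)$ which commute with $B$, $C$ and $\ft$, annihilate $a$, $b$, $p$ and $\alpha$, and satisfy $\psi(Jc)=0$ for all $c$. Put $W=0$ if $E\neq0$ or $b\neq0$, and otherwise
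\begin{equation}\label{W}
W=\{c:\ Cc=\eps c,\ \ \psi(c)=0,\ \ Bc=0,\ \ c\cdot\alpha_\chi=0\mbox{ whenever }k_\chi\neq0\}.
\end{equation}
Finally let $N_c=N(c)-\eps T(c)$, which is a null rotation about $o$. We prove the following.

\medskip\noindent
{\em For any choice of the data, $\h_0\oplus N_W\subset\h$. For the data constructed in section {\bf 4}, $\h=\h_0\oplus N_W$.}

\medskip
Suppose that $Cc=\eps c$ and $\psi(c)=0$. Then $N_c$ annihilates $s$ and $\Psi$, and $\Lie_{N_c}\theta=c\,ds$, $\Lie_{N_c}\theta_v=c\cdot\theta$. Hence
\begin{align*}
\Lie_{N_c}F={}&(b\cdot c)\,ds\wedge\theta_v+b\cdot\theta\wedge c\cdot\theta-ds\wedge\big((B-E)c\big)\cdot\theta\\
&+i\sum_\chi\ex^{i(\omega_\chi s+k_\chi\cdot y)}(c\cdot\alpha_\chi)\,k_\chi\cdot\theta\wedge ds .
\end{align*}
For $c\neq0$ the first two terms vanish only if $b=0$, and the third only if $E=0$ and $Bc=0$. So $N_c\in\h$ exactly when $c\in W$.

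Suppose next that $J\in so(n)$ commutes with $C$ and $\ft$, annihilates $a$, and satisfies $\psi(Jc)=0$ for all $c$. Then $\Lie_JF$ is obtained from (\ref{FII}) by acting with $-J$ on $(b,p,B,\alpha)$ and dropping $E$. The map $\alpha\mapsto d\cA$ is injective, because
\begin{equation}\label{dA}
d\cA=\sum_\chi\ex^{i(\omega_\chi s+k_\chi\cdot y)}
\Big(i\,k_\chi\cdot\theta\wedge\alpha_\chi\cdot\theta+ds\wedge\big((i\omega_\chi+C^T)\alpha_\chi\big)\cdot\theta\Big)
\end{equation}
and $C$ has real eigenvalues. So $J\in\h$ exactly when $J\in\h_0$. This proves the first statement.

For the data of section {\bf 4}, the elements of $\gb$ vanishing at $o$ form $\fl_0\oplus N_{\overline W}$. For $\eps=0$ the space $\overline W$ is that of step {\em iii}), and for $\eps=1$ it is $S_0\cap S_1$. All $J\in\fl_0$ and all $c\in\overline W$ satisfy the suppositions of the last two paragraphs. It is thus enough to show that $J+N_c\in\h$ implies $J\in\h$.

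Write $c=c_0+Jc_1$ with $c_0,c_1\in\overline W$ and $Jc_0=0$. By (H1), $N_{Jc_1}=[N_{c_1},J]$ lies in $\h$, and hence so does $J+N_{c_0}$. Now $F$ is analytic, so $\h$ is the stabilizer of its Taylor coefficients at $o$ and is algebraic. As $J$ and $N_{c_0}$ commute, (H3) gives $J\in\h$. This proves the second statement.

The residual symmetry algebra is therefore spanned by $Z$, $K$, $H=X+\psi_0$, $P_c=Y_c+\psi(c)$, the $N_m$ with $m\in W$, and the $J\in\h_0$. From (\ref{ext}) and (\ref{br}) its non-vanishing commutators, besides those of $\h_0$, are
\begin{equation}\label{algII}
\begin{aligned}
{}[H,P_c]&=P_{(C-\psi_0)c}-(a\cdot c)K+\big(p+(\psi_0+C^T)\alpha\big)\cdot c\;Z,\\
[P_c,P_{c'}]&=P_{\psi(c')c-\psi(c)c'}+c\cdot(C-C^T)c'\,K\\
&\qquad+\big(c\cdot Bc'+c'\cdot\psi(c)\alpha-c\cdot\psi(c')\alpha\big)Z,\\
[H,K]&=\eps K+EZ,\qquad\quad [P_c,K]=(b\cdot c)Z,\\
[H,N_m]&=P_m-N_{\psi_0m},\qquad [P_c,N_m]=(c\cdot m)K-N_{\psi(c)m},\\
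[P_c,J]&=P_{Jc},\qquad\qquad\quad\ \ [N_m,J]=N_{Jm}.
\end{aligned}
\end{equation}
Formulas (\ref{algI}) and (\ref{algII}) exhaust the residual symmetry algebras of homogeneous backgrounds.

\section{Homogeneous backgrounds in the absence of sources.}

We now impose the vanishing of the current $j_\nu=\partial^\mu F_{\mu\nu}$.

In the family I the potential (\ref{waves}) has no divergence. The wave operator multiplies its terms by $-k_j^2$ or by $\kappa^2$, and $\kappa$ is spacelike. So $j=0$ exactly when $\alpha_\pm=0$ and every wave with $\alpha_j\neq0$ has $k_j^2=0$.

In the families II, substituting (\ref{coframe}) in (\ref{FII}) gives
\begin{equation}\label{Gcoord}
\begin{gathered}
G=b\cdot\theta\wedge\theta_v+E\,du\wedge dv+\tfrac12B_{ij}\,dz_i\wedge dz_j+du\wedge f_G\cdot dz,\\
f_G=u^{-\eps}(p+Qy)+(B-E)\gamma' .
\end{gathered}
\end{equation}
The last term of $G$ carries the current $(\mathrm{tr}\,Q)\,ds$. The first term, present only for $\eps=0$, is the product of two divergence-free one-forms. Its current is the commutator of the corresponding vector fields,
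\[
\big[-b\cdot\partial_z-u(a\cdot b)\partial_v\,,\ \partial_u+w\cdot\partial_z+\tfrac12|w|^2\partial_v\big],
\]
which after lowering the index equals $(Cb)\cdot\theta+(a\cdot b)\,ds$. Finally $\cA$ has no divergence. The wave operator multiplies each of its terms by $|k_\chi|^2$, because $\alpha_\chi$ is orthogonal to $k_\chi$ and to $Ck_\chi$. Altogether
\begin{equation}
j=(Cb)\cdot\theta+(a\cdot b+\mathrm{tr}\,Q)\,ds+\sum_\chi|k_\chi|^2\,\ex^{i(\omega_\chi s+k_\chi\cdot y)}\alpha_\chi\cdot\theta .
\end{equation}
In the case (\ref{c2}), $j=0$ requires $Cb=0$, hence $C=0$. Then $a$ is both parallel and orthogonal to $b$, so $a=0$, which was excluded. We are left with $b=0$, $\mathrm{tr}\,Q=0$ and all $k_\chi=0$.

For $\eps=1$ this forces $Q=0$. Indeed, $Q=QC$ and $Q=Q^T$ give $Q=C^T(B-E)C$, whose symmetric part is $-E\,C^TC$. Thus $Q=-E\,C^TC$, and this is traceless only if it vanishes. It also follows that $(B-E)a=Qa=0$.

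We now combine (\ref{dA}) and (\ref{Gcoord}), writing $J=\psi_0$ and $f_0=p+(J+C^T)\alpha$. The vector $f_0$ is arbitrary, since $J+C^T$ is invertible on the image of $J$. The result is the following.

\medskip\noindent
{\em Up to Poincar\'e transformations, the homogeneous source-free backgrounds are the members of the family I made of a constant field and of circularly polarized waves with null wave vectors, and the fields
\begin{equation}
F=E\,du\wedge dv+\tfrac12B_{ij}\,dz_i\wedge dz_j+du\wedge f\cdot dz ,
\end{equation}
where $f$ has one of the two forms
\begin{align}
f&=\ex^{uJ}f_0+Qz+u(B-E)a-\tfrac12u^2Qa,\label{v0}\\
f&=u^{-1}\ex^{J\log u}f_0\qquad(u>0).\label{v1}
\end{align}
In both cases $J\in so(n)$ commutes with $B$. In (\ref{v0}), moreover, $Ja=0$, and $Q=(B-E)C$ is symmetric and traceless for some matrix $C$ which commutes with $J$ and satisfies $C^2=0$.}

\medskip
Two phenomena first appear in $D=6$. One is the superposition of waves travelling in different directions, which needs two orthogonal polarization planes, both orthogonal to the two wave vectors. The other is a non-zero $Q$, which needs $\mathrm{rank}\,C\geq2$ and hence $n\geq4$. The choice $Ce_1=\lambda e_3$, $Ce_2=-\lambda e_4$, $Ce_3=Ce_4=0$ gives the example
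\begin{equation}
F=dz_1\wedge dz_3+dz_2\wedge dz_4+\lambda\,du\wedge(z_1dz_1-z_2dz_2),
\end{equation}
a magnetic field superposed with a null quadrupole. Although $F$ grows with $z_1$, it is preserved by $Y_{e_1}=\partial_{z_1}+\lambda(u\partial_{z_3}+z_3\partial_v)$, as one sees from $i_{Y_{e_1}}F=d(z_3-\lambda uz_1)$.

\section{The largest residual symmetry algebras.}

In this section $F$ is any non-vanishing background, not assumed to be homogeneous, and $o$ is a point where $F_o\neq0$. The algebra $\h$ is contained in the centralizer of $F_o$ in $so(V)$. Let us show that this centralizer has dimension at most
\[
h_D=1+\tfrac12(D-2)(D-3).
\]
Write $F_o=\Phi_0+\Phi_1$. Here $\Phi_1$ is an invertible rotation generator on a spacelike subspace of dimension $2\nu$. The part $\Phi_0$ acts on the orthogonal complement, of dimension $\delta=D-2\nu$, as zero, as a boost or as a null rotation. The centralizer preserves this splitting, and $\Phi_1$ contributes at most $\nu^2$ to its dimension, with equality only for equal frequencies.

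If $\Phi_0=0$, then $\nu\geq1$, $\delta\geq1$, and $\Phi_0$ contributes $\delta(\delta-1)/2$. Otherwise $\delta\geq2$ and it contributes $1+(\delta-2)(\delta-3)/2$. The difference between $h_D$ and the total is thus at least
\[
(\nu-1)(2D-3\nu-4),\qquad\mbox{respectively}\qquad \nu\,(2D-3\nu-5).
\]
Both expressions are non-negative. The first vanishes only for $\nu=1$, or for $\nu=2$ and $D=5$. The second vanishes only for $\nu=0$, or for $\nu=1$ and $D=4$. The centralizers of dimension $h_D$ are therefore
\begin{equation}\label{cent}
so(2)\oplus so(1,D-3),\quad so(1,1)\oplus so(n),\quad so(n-1)\ltimes\R^n,\quad u(2)\ \ (D=5).
\end{equation}
None of them fixes two independent vectors. Only the third, which arises when $F_o$ is a null rotation, fixes a null vector or fails to be completely reducible.

It follows that $\dim\g\leq D+h_D$. Equality holds exactly when $F$ is homogeneous and $\h$ is one of the algebras (\ref{cent}). For constant $F$ this settles the matter. Suppose then that equality holds and $F$ is not constant.

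In the family I, $\h$ fixes each $k_\chi$ and each $k_\chi\wedge\alpha_\chi$ by (\ref{hI}). If $k_\chi$ were not null, contracting the two would show that $\h$ also fixes $\alpha_\chi$, which is impossible. So $\h$ is the third algebra in (\ref{cent}), and all the $k_\chi$ are proportional to its fixed null vector. We choose coordinates in which this vector corresponds to $du$ and $\ft V\subset\R^n$. Since $G$ commutes with all the $N(c)$, it has the form $du\wedge p\cdot dz$, with $p$ annihilated by $\ft$.

In the families II we use the data of section {\bf 4}. Since $h_D>\dim so(n)$, we have $W\neq0$. Then $N_W$ is a non-zero ideal of nilpotent matrices in $\h$, so $\h$ is again the third algebra in (\ref{cent}). Its nilpotent elements form a space of dimension $n$, which gives $W=\R^n$. By (\ref{W}), $E$, $b$, $B$ and all the $\psi(c)$ vanish.

In every case $F$ is thus a plane wave,
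\begin{equation}\label{pw}
F=u^{-\eps}\,du\wedge\big(\ex^{sJ}f_0\big)\cdot dz,\qquad f_0\neq0,\quad J\in so(n),
\end{equation}
where $\eps=0$ and $s=u$ in the family I. The algebra $\h$ contains the transverse rotations which fix $f_0$, and these must fix every $\ex^{sJ}f_0$. For $n\neq2$ this implies $Jf_0=0$, while for $n=2$ it imposes nothing. Conversely, the waves so obtained are preserved by $K$, the $T(c)$, the $N(c)$, $so(n-1)$, and one of $\partial_u+J$ and $\Lambda+J$. These are $D+h_D$ generators in all. Including $Z$, we have proved the following.

\medskip\noindent
{\em The residual symmetry algebra of a non-vanishing EM background has dimension at most
\begin{equation}\label{bound}
\tfrac12\,(D^2-3D+10).
\end{equation}
Up to Poincar\'e transformations, equality holds precisely for the following non-zero fields:
\begin{itemize}
\item[a)] in any $D$, the constant fields with $F\wedge F=0$, and the multiples of the singular wave $u^{-1}du\wedge dz_1$;
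\item[b)] in $D=4$, also all the other constant fields, and the circularly polarized waves (\ref{pw}) with $\eps=0,1$;
\item[c)] in $D=5$, also the multiples of $dx^1\wedge dx^2+dx^3\wedge dx^4$.
\end{itemize}}

For $D=3$ and $D=4$ the bound (\ref{bound}) equals $5$ and $7$, the dimensions found in \cite{CRT}. For $D\neq4$, a non-constant background which is smooth on the whole of $V$ has strictly fewer globally defined generators than (\ref{bound}), because the singular wave does not extend to $u=0$. The next value, one unit lower, is reached by every linearly polarized wave $f(u)\,du\wedge dz_1$ with smooth non-constant $f$.

\section{Conclusions}

We have extended the computation of \cite{CRT} from constant fields in three and four dimensions to all homogeneous backgrounds in every dimension $D\geq3$. Each such background is the sum of a field which is constant in a moving frame and of finitely many waves carried by screw motions. Its residual symmetry algebra is given by (\ref{algI}) or (\ref{algII}). The source-free backgrounds and the most symmetric backgrounds follow from this description.

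The list is complete, but the data are not unique: the same field can have several presentations, possibly in different families. For inhomogeneous backgrounds we have obtained only the bound of section {\bf 7}. As in \cite{CRT}, we have considered the symmetries inherited from the Poincar\'e algebra and the $U(1)$ charge, and a particular model may have more.

Steps {\em i})--{\em iv}) of section {\bf 4} make no use of the fact that the background is a closed two-form. They can therefore serve as a starting point for higher-rank field strengths and for non-abelian gauge fields. It would also be interesting to construct the unitary representations of the algebras (\ref{algI}) and (\ref{algII}), which describe charged particles in these backgrounds.

\end{document}
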